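\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\kap}{\kappa}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\oo}{\overline}
\newcommand{\iy}{\infty}
\newcommand{\noi}{\noindent}
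\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\proof}{\noindent{\bf Proof.\ }}

\begin{document}

\title[Reflected Brownian motion with strong disorder]{Reflected Brownian motion in the orthant with strong disorder: high-dimensional limit and phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the high-dimensional limit of reflected Brownian motion in the orthant when the off-diagonal entries of the reflection matrix are $a/n+\beta g_{ij}/\sqrt n$, with $g_{ij}$ i.i.d., standardized and sub-Gaussian. This is the scale at which the disorder survives in the limit. A typical particle converges to the solution of
\[
\oo X(t)=\oo X_0+\oo W(t)+\oo L(t)+a\,\E\oo L(t)+\beta Z(t),
\]
where $Z$ is a centered Gaussian process with $\E[Z(s)Z(t)]=\E[\oo L(s)\oo L(t)]$. For all $a$ and $\beta$ we prove well-posedness of this equation and propagation of chaos up to a maximal time $T_*$. We show that $T_*=\iy$ below an explicit curve $\beta=\beta_c(a)$, which joins $(a,\beta)=(-1,0)$ to $(0,\sqrt2)$, and that this curve is sharp when $a$ and the drift are nonpositive. For Gaussian entries, the completely-$\calS$ condition fails strictly before the curve is reached. Thus the condition that characterizes existence in fixed dimension does not locate the transition in high dimension. The main tool is a dimension-free stability estimate for the Skorohod problem in $2$-variation.
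\end{abstract}

\maketitle

\section{Introduction}

Let $W_i$ be independent Brownian motions (BM) with drift $b\in\R$ and diffusion coefficient $\sig>0$, and consider the particle system
\begin{equation}\label{sys}
X^n_i(t)=X_{0,i}+W_i(t)+L^n_i(t)+\sum_{j\ne i}A^n_{ij}L^n_j(t),\qquad i\in[n],\ t\ge0,
\end{equation}
in which $L^n_i$ is the boundary term keeping $X^n_i$ nonnegative. This is a semimartingale reflected Brownian motion (SRBM) in $[0,\iy)^n$ with reflection matrix $\bI+A^n$. Atar \cite{atar1} found its large $n$ limit for random coefficients of order $1/n$, and showed that the limit depends on them only through their mean. Here we take
\[
A^n_{ij}=\frac an+\frac{\beta}{\sqrt n}\,g_{ij},\qquad i\ne j,
\]
with $g_{ij}$ i.i.d.\ of mean zero and variance one. The mean and the fluctuations of the coefficients then contribute at the same order. The limit, which we call the {\it disordered nonlinear RBM}, solves
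\begin{equation}\label{DNR}\tag{DNR}
\begin{split}
\oo X(t)&=\oo X_0+\oo W(t)+\oo L(t)+a\la(t)+\beta Z(t),\\
\la(t)&=\E\oo L(t),\qquad \E[Z(s)Z(t)]=\E[\oo L(s)\oo L(t)].
\end{split}
\end{equation}
Here $\oo L$ is a boundary term and $Z$ is a centered Gaussian process independent of $(\oo X_0,\oo W)$. For $\beta=0$ this is the nonlinear RBM of \cite{atar1,bhj}.

Our first two results hold for all $a\in\R$ and $\beta\ge0$. Equation \eqref{DNR} is well posed up to a time $T_*\in(0,\iy]$. On every interval $[0,T]$ with $T<T_*$, the system \eqref{sys} has exactly one solution with probability tending to one, and propagation of chaos holds. The limit does not depend on the law of $g_{ij}$.

We then study when $T_*=\iy$. This is the case if $\beta<\beta_c(a)$, where $\beta_c$ is explicit, equals $\sqrt2$ for $a\ge0$, and decreases to $0$ as $a\downarrow-1$. If $a\le0$, $b\le0$ and $\beta>\beta_c(a)$, then $T_*<\iy$, and a positive fraction of the particles is driven to the boundary at time $T_*$. Finally, for Gaussian entries and $a\in(-1,0]$, there is an interval of subcritical $\beta$ for which $\bI+A^n$ is, with high probability, not completely-$\calS$.

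\subsection*{Motivation}

In fixed dimension, an SRBM exists from every initial state if and only if the reflection matrix is completely-$\calS$ \cite{rei-wil,tay-wil}. For homogeneous coefficients this condition is $a>-1$, and $a=-1$ is also the threshold for the mean field equation \cite{atar1,bhj}. One would like to know what a generic reflection matrix does in high dimension, and whether the two thresholds always agree. Our results show that they do not. The matrix can have faces from which no continuation is possible, while the process stays away from them.

Coefficients of both signs do not occur in Jackson networks, but they do in Brownian models of multiclass networks. They also make the classical tools unavailable. The contraction argument of \cite{har-rei} requires the matrix $(|A^n_{ij}|)$ to have spectral radius below one, whereas here the radius is of order $\sqrt n$. The operator norm of $A^n$ stays bounded, but it does not control the particle-by-particle suprema over time that appear in the Skorohod map. We measure paths in $2$-variation instead. A dyadic decomposition then reduces stability to bounds on the submatrices indexed by the particles that visit the boundary in a short time window. Such particles are few, and small submatrices of $A^n$ have small norm.

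\subsection*{Related work}

The closest works are \cite{atar1} and \cite{bhj}. The latter treats nonpositive coefficients, including breakdown in finite time, and obtains the mean field limit in the homogeneous case. The nonlinear RBM is derived from Jackson networks in \cite{atar2}. Infinite-dimensional Skorohod problems under a spectral radius condition are studied in \cite{cpw}.

Limits driven by a self-consistent Gaussian field are the subject of dynamical mean field theory \cite{scs}. Rigorous results for interaction through a drift include \cite{bag,dlz,ccm}. We know of none for interaction through boundary terms. For $a\le0$, the curve $\beta_c$ is the line of unbounded growth found by physics methods for random Lotka--Volterra systems \cite{bunin}; see also \cite{opper}, and \cite{ahmn} for rigorous results on the associated static complementarity problem.

Several ideas below are borrowed. Approximating a disordered system by an iteration with Gaussian asymptotics, started at the predicted law, follows \cite{bolt,bay-mon,ccm}. Lemma \ref{lem-se} is a simple case of state evolution (see \cite{ghn} for nonsymmetric matrices), for which we give a short proof. Lemma \ref{lem-1d} localizes the $p$-variation estimate of \cite{fal-slo} to the zero set, and Lemmas \ref{lem-chain} and \ref{lem-tri} are of Rademacher--Menshov type. Proposition \ref{prop-coll} uses a Bessel-type argument as in \cite{ich-kar}. Proposition \ref{prop-osc} is an analogue of the oscillation inequality of \cite{ber-elk}.

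\subsection*{Notation}

Write $x^\pm=\max(\pm x,0)$, and let $\gamma$ be a standard normal variable. For a matrix $M$, $\|M\|_\op$ is its Euclidean operator norm and $M_S$ its principal submatrix indexed by $S$.

For a path $f$ and $I=[s,t]$, let $f(I)=f(t)-f(s)$ and $\osc_If=\sup_{r,r'\in I}|f(r)-f(r')|$. The $\al$-H\"older seminorm is $[f]_\al$. For a set of times $\calT$,
\[
V_p(f;\calT)=\sup\Big\{\Big(\sum_k|f(r_k)-f(r_{k-1})|^p\Big)^{1/p}:r_0<r_1<\cdots<r_l\text{ in }\calT\Big\}.
\]
Given a horizon $T$, $\calD_j$ is the collection of the $2^j$ closed dyadic subintervals of $[0,T]$ of length $T2^{-j}$, and $I^-$ is the left half of $I$.

The norm of $L^q(\PP)$ is $\|\cdot\|_q$. We regard particles as points of a probability space $(E,\pi)$, which is $[n]$ with the uniform measure for the finite system and $(\Omega,\PP)$ for the limit. The norm and inner product of $L^2(\pi)$ are $\|\cdot\|$ and $\lan\cdot,\cdot\ran$. For a family $f$ of paths indexed by $E$, the functionals above act particle by particle, and
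\[
\|f\|_*=\Big\|\sup_{t\le T}|f(t)|\Big\|,\qquad Q_j(f)=\Big(\sum_{I\in\calD_j}\|f(I)\|^2\Big)^{1/2}.
\]
Constants $C$ may change from line to line.

\section{Setting and results}

\subsection{The particle system}

We allow the parameters to depend on $n$, and set
\[
A^n_{ii}=0,\qquad A^n_{ij}=\frac{a_n}{n}+\frac{\beta_n}{\sqrt n}\,g_{ij},\quad i\ne j.
\]
The following is assumed throughout.

\begin{assumption}\label{assn}
i. $a_n\to a\in\R$ and $0\le\beta_n\to\beta<\iy$. The $g_{ij}$ are i.i.d., with mean $0$, variance $1$, and $\E e^{cg_{12}^2}<\iy$ for some $c>0$.

ii. The $X_{0,i}$ are i.i.d., with a law $\mu_0$ on $(0,\iy)$ such that $\int((\log x)^-)^8\mu_0(dx)<\iy$.

iii. The families $(g_{ij})$, $(X_{0,i})$ and $(W_i)$ are independent.
\end{assumption}

Given a matrix $A$ and a continuous path $w$ in $\R^n$ with $w(0)\ge0$, a {\it solution of the Skorohod problem for $(A,w)$} on $[0,t]$ is a continuous pair $(X,L)$ such that $X=w+L+AL\ge0$, each $L_i$ is nondecreasing from $0$, and $\int X_i\,dL_i=0$. Equivalently, $L_i=\Gamma(w_i+(AL)_i)$, where
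\[
\Gamma(y)(t)=\sup_{s\le t}y(s)^-.
\]
The map $\Gamma$ is $1$-Lipschitz in the supremum norm. If $\ell=\Gamma(y)$ and $x=y+\ell$, then for $I=[s,t]$,
\begin{equation}\label{sk}
\ell(I)\le\max_{r\in I}(y(s)-y(r)),\qquad x(t)\ge y(I),\qquad x\ge y.
\end{equation}
If $(|A_{ij}|)$ has spectral radius less than one, there is exactly one solution for every $w$, and it is nonanticipating; see \cite{har-rei} and \cite[Section 7]{wil}.

Call a solution {\it simple} if at no time more than two of its coordinates vanish. Suppose that $\max_{i,j}|A^n_{ij}|<1$. Then the result just quoted applies to all principal submatrices of order at most two. Positive coordinates remain positive for a short time. It follows that a simple solution on $[0,t]$ is the only solution on $[0,t]$, and that it extends to a simple solution on a longer interval.

Let $\tau_n$ be the supremum of the times $t$ such that the Skorohod problem for $(A^n,X_0+W)$ has a simple solution on $[0,t]$, with $\tau_n=0$ if $\max|A^n_{ij}|\ge1$. This defines a pathwise unique strong solution $(X^n,L^n)$ of \eqref{sys} on $[0,\tau_n)$. Recall that $R$ is {\it completely-$\calS$} if for each nonempty $J\subset[n]$ there is $x\in\R_+^J$ with $R_Jx>0$. When $\bI+A^n$ has this property, the SRBM of \cite{tay-wil} coincides with $X^n$ before $\tau_n$. We do not assume the property.

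\subsection{The high-dimensional limit}

Let $\oo X_0\sim\mu_0$, and let $\oo W$ be an independent copy of $W_1$.

\begin{definition}
A solution of \eqref{DNR} on $[0,T]$ is a triple $(\oo X,\oo L,Z)$ satisfying \eqref{DNR}, in which $Z$ is a continuous centered Gaussian process independent of $(\oo X_0,\oo W)$, $\oo L=\Gamma(\oo X_0+\oo W+a\la+\beta Z)$, and $\E\oo L(T)^2<\iy$. It is regular if $\sup_I\|\oo L(I)\|_2/|I|^{1/2}<\iy$.
\end{definition}

\begin{theorem}\label{th1}
There is $T_*\in(0,\iy]$ such that \eqref{DNR} has a regular solution on $[0,T]$ if and only if $T<T_*$. The regular solution is unique in law. If $T_*<\iy$, then
\begin{equation}\label{cond}
\PP(\oo L(T_*-)>\oo L(t))\ge\eps_*\qquad\text{for all }t<T_*,
\end{equation}
where $\eps_*>0$ depends only on $(a,\beta)$.
\end{theorem}

Fix $T<T_*$ and let $\mu$ be the law of $(\oo X,\oo L)$ on $C([0,T],\R^2)$. On the event $\{\tau_n\le T\}$, set $(X^n,L^n)=0$ on $[0,T]$. Our main result is the following.

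\begin{theorem}\label{th2}
For $T<T_*$, one has $\PP(\tau_n>T)\to1$, and
\[
\mu^n:=\frac1n\sum_{i\in[n]}\del_{(X^n_i,L^n_i)}\to\mu
\]
weakly, in probability. For every $k$, the law of $(X^n_i,L^n_i)_{i\in[k]}$ converges weakly to $\mu^{\otimes k}$.
\end{theorem}

\subsection{The phase transition}

Let $\psi_q(x)=\E[((x+\gamma)^+)^q]$, $q=1,2$. Note that $\psi_1(x)>x$ and $0<\psi_1'<1$. For $a>-1$, the function $x-a^-\psi_1(x)$ is therefore increasing, with a unique zero $x_a\ge0$. Define
\[
\beta_c(a)=\psi_2(x_a)^{-1/2}\quad\text{for }a>-1,\qquad\beta_c(a)=0\quad\text{for }a\le-1.
\]

\begin{theorem}\label{th3}
i. If $\beta<\beta_c(a)$, then $T_*=\iy$ and every solution of \eqref{DNR} is regular.

ii. If $a\le0$, $b\le0$ and $\beta>\beta_c(a)$, then for large $T$ there is no solution of \eqref{DNR} on $[0,T]$, regular or not. In particular, $T_*<\iy$.
\end{theorem}

\begin{theorem}\label{th4}
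Let the $g_{ij}$ be Gaussian and $a\in(-1,0]$. There is $\beta_1(a)<\beta_c(a)$ such that, for $\beta_1(a)<\beta<\beta_c(a)$, the probability that $\bI+A^n$ is completely-$\calS$ tends to zero. Nevertheless, $\tau_n\to\iy$ in probability.
\end{theorem}

{\it Remark.}
Taking $\beta_n\to0$ shows that i.i.d.\ disorder of size $o(n^{-1/2})$ leaves the limit of \cite{atar1} unchanged, for every $a>-1$. Our results do not contain those of \cite{atar1}, which allow dependent rows and general exchangeable initial conditions.

{\it Open problems.}
We do not decide whether $T_*=\iy$ on the critical curve, or for $a>0$ and $\beta\ge\sqrt2$. Nor do we describe the finite system after time $T_*$.

\section{The limit equation}\label{sec3}

We prove Theorem \ref{th1} by turning \eqref{DNR} into a Skorohod problem in $L^2(\PP)$. Three propositions are needed. The first compares two families of reflected paths and will also be applied to the finite system. The second shows that the boundary is rarely visited in a short window. The third combines them.

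We use the following facts on Gaussian processes $z$, not necessarily centered, and always take continuous versions.

(G1) Suppose $\|z(I')\|_2\le\kap|I'|^\al$ for all $I'\subset I$. By Kolmogorov's criterion, $\|[z]_{\al'}\|_q\le C\kap$ on $I$ for $\al'<\al$ and $q<\iy$, with $C=C(\al,\al',q,|I|)$. If $\al\in[1/2,1]$, scaling gives $\|\osc_Iz\|_4\le C\kap|I|^\al$ with $C$ absolute.

(G2) If $\|z_k(I)\|_2\le K|I|^{1/2}$ for all $k$ and $I$, and $\sup_t\|z_k(t)\|_2\to0$, then $\|[z_k]_{1/3}\|_2\to0$. This is (G1) with $\al=2/5$ and $\kap\to0$.

(G3) Let $L$ be a continuous, nondecreasing, square integrable process on $I=[s,t]$, and suppose $\|z(I')\|_2\le K\|L(I')\|_2$ for all $I'\subset I$. Put $\phi(r)=\|L(r)-L(s)\|_2^2$. As the increments of $L$ are nonnegative, $\|L(I')\|_2^2\le\phi(I')$. Both processes are a.s.\ constant on the intervals where $\phi$ is constant, so $\phi$ can serve as the time parameter. Then (G1) gives $\|\osc_Iz\|_4\le CK\|L(I)\|_2$.

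\begin{proposition}\label{prop-comp}
Let $y,y'$ be families of continuous paths on $[0,T]$, indexed by $E$ and nonnegative at time $0$. Let $\ell=\Gamma(y)$, $x=y+\ell$, and define $\ell',x'$ likewise. Let $S_I\subset E$ be the set of particles for which $x$ or $x'$ vanishes somewhere in $I$. If $y'-y=f+e$ with $f,e$ continuous, then for $J=[s,t]\in\calD_{j_0}$,
\[
\|V_2(\ell-\ell';J)\|\le\|x(s)-x'(s)\|+\|V_2(e;J)\|+2\sum_{j\ge j_0}\Big(\sum_{I\in\calD_j,\,I\subset J}\|1_{S_I}f(I^-)\|^2\Big)^{1/2}.
\]
\end{proposition}

It will be used together with the evident bound
\begin{equation}\label{triv}
\sum_{I\in\calD_j,\,I\subset J}\|v(I^-)\|^2\le\|V_2(v;J)\|^2.
\end{equation}

\begin{proposition}\label{prop-bdry}
Let $z$ be a continuous Gaussian process on $[0,T]$, independent of $(\oo X_0,\oo W)$, with $z(0)=0$ and $\|z(I)\|_2\le\kap|I|^{1/2}$ for $|I|\le h$. Let $y=\oo X_0+\oo W+z$, $\ell=\Gamma(y)$, $x=y+\ell$, and $\nu=\min(8,\sig^2/(128\kap^2))$. Then for $|I|=\del\le\del_0$,
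\[
\PP\Big(\min_Ix\le\del^{1/2}\Big)\le C(\log\tfrac1\del)^{-\nu},\qquad\|\ell(I)\|_2\le C\del^{1/2}(\log\tfrac1\del)^{-\nu/4}.
\]
The constants $C$ and $\del_0>0$ depend only on $\kap,h,b,\sig,\mu_0$.
\end{proposition}

Let $(\Omega,\PP)$ be generated by independent variables $\oo X_0$, $\oo W$, a uniform variable $\upsilon$, and standard normals $\gamma_1,\gamma_2,\ldots$. Then $L^2(\PP)$ is separable. Let $U$ be the linear isometry of $L^2(\PP)$ into itself that sends an orthonormal basis to $(\gamma_k)$, and set
\[
\calA\xi=a\,\E\xi+\beta U\xi.
\]
Any family of the form $(U\xi_\al)$ is centered Gaussian, is independent of $(\oo X_0,\oo W,\upsilon)$, and has covariances $\E[\xi_\al\xi_{\al'}]$. With $K_0=1+|a|+2\beta$ we have $\|\calA\xi\|_4\le K_0\|\xi\|_2$, and so for every event $S$,
\begin{equation}\label{small}
\|1_S\calA\xi\|_2\le K_0\PP(S)^{1/4}\|\xi\|_2.
\end{equation}

Call a process $L$ on $[0,T]$ {\it admissible} if it is continuous and nondecreasing from $0$, with $\sup_I\|L(I)\|_2/|I|^{1/2}<\iy$. For such $L$ define the admissible process
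\[
\Phi(L)=\Gamma(\oo X_0+\oo W+\calA L).
\]
A fixed point $L$ of $\Phi$ yields a regular solution of \eqref{DNR}, with $Z=UL$.

Let $\eps_0=\sig/(64K_0)$, and call $L$ {\it $h$-tame} if it is admissible and $\|L(I)\|_2\le2\eps_0|I|^{1/2}$ for $|I|\le h$. For tame $L$, Proposition \ref{prop-bdry} applies to $z=\calA L$ with $\nu=8$. The same proposition, applied with some $\nu>0$, shows that every regular solution satisfies
\begin{equation}\label{little}
\sup_{|I|\le\del}\|\oo L(I)\|_2/|I|^{1/2}\to0\qquad\text{as }\del\to0.
\end{equation}
Thus $\oo L$ is $h$-tame for some $h$. A second application gives
\begin{equation}\label{rare}
\PP\Big(\min_I\oo X\le|I|^{1/2}\Big)\le C(1+j)^{-8},\qquad I\in\calD_j,\ j\ge0.
\end{equation}

\begin{proposition}\label{prop-pic}
The map $\Phi$ has at most one fixed point on $[0,T]$. If $L^{k+1}=\Phi(L^k)$, $k\ge0$, and all $L^k$ are $h$-tame with the same $h$, then $L^k$ converges in $\|\cdot\|_*$ to a fixed point.
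\end{proposition}

\noi{\bf Proof of Theorem \ref{th1}.}
Suppose a regular solution on $[0,T]$ is given, on any probability space. Let $\zeta$ be a function of $\upsilon$ with the law of $a\la+\beta Z$, and define
\begin{equation}\label{iter}
L^0=\Gamma(\oo X_0+\oo W+\zeta),\qquad L^{k+1}=\Phi(L^k).
\end{equation}
By induction, every $L^k$ has the law of $\oo L$ and every $\calA L^k$ has the law of $\zeta$. By \eqref{little} and Proposition \ref{prop-pic}, $L^k$ converges to the unique fixed point. Hence the first and second moments of $\oo L$ are those of the fixed point. These moments determine the law of the solution, so uniqueness in law holds. We have also shown that a regular solution exists if and only if a fixed point does.

Next we show that a fixed point $L$ on $[0,T]$, $T\ge0$, extends to a longer interval. By \eqref{little}, choose $h$ such that $\|L(I)\|_2\le\eps_0|I|^{1/2}$ for $|I|\le h$. Consider the admissible processes $L'$ on $[0,T+\eta]$ that equal $L$ on $[0,T]$ and satisfy $\|L'(I)\|_2\le\eps_0|I|^{1/2}$ for $I\subset[T,T+\eta]$. They are all $h$-tame. By the second estimate of Proposition \ref{prop-bdry}, $\Phi$ maps this class into itself if $\eta$ is small. Iterating from $L(\cdot\wedge T)$ and using Proposition \ref{prop-pic} gives the extension.

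Let $T_*$ be the supremum of the horizons on which a fixed point exists. Then $T_*>0$, and if $T_*<\iy$ there is no fixed point on $[0,T_*]$. In that case the fixed point $L$ on $[0,T_*)$ satisfies
\begin{equation}\label{blow}
\sup_{I\subset[t,T_*)}\|L(I)\|_2/|I|^{1/2}=\iy\qquad\text{for all }t<T_*,
\end{equation}
since otherwise it would extend by continuity to a fixed point on $[0,T_*]$.

Finally let $S=\{L(T_*-)>L(t)\}$. For $I\subset[t,T_*)$, \eqref{sk} gives $L(I)\le\osc_I\oo W+1_S\osc_I\calA L$. By (G3),
\[
\|L(I)\|_2\le\|\osc_I\oo W\|_2+CK_0\PP(S)^{1/4}\|L(I)\|_2.
\]
If $\PP(S)<\eps_*:=(2CK_0)^{-4}$, this contradicts \eqref{blow}.
\qed

\subsection{Proof of Proposition \ref{prop-comp} (comparison in $2$-variation)}

\begin{lemma}\label{lem-1d}
Consider a single particle. Let $u=\ell-\ell'$, $d=y'-y$, $J=[s,t]$ and $\calT=\{r\in J:x(r)x'(r)=0\}$. Then
\[
V_2(u;J)\le|x(s)-x'(s)|+V_2(d;\calT\cup\{s\}).
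\]
\end{lemma}

\proof
Merging consecutive increments of equal sign does not decrease the sum of squares. So it suffices to consider times $s=r_0<r_1<\cdots<r_l$ along which the increments of $u$ are nonzero and alternate in sign. Let $\rho_k\in(r_{k-1},r_k]$ be the first time after $r_{k-1}$ at which $u$ equals $u(r_k)$.

If $u(r_k)>u(r_{k-1})$, then $\ell$ is not constant on any left neighborhood of $\rho_k$, so $x(\rho_k)=0$. Since $x-x'=u-d$, it follows that $d(\rho_k)\ge u(r_k)$. In the same way, if $u(r_k)<u(r_{k-1})$ then $x'(\rho_k)=0$ and $d(\rho_k)\le u(r_k)$. Therefore $\rho_k\in\calT$, and
\[
|u(r_k)-u(r_{k-1})|\le|d(\rho_k)-d(\rho_{k-1})|,\qquad k\ge2.
\]
Also, $|u(r_1)-u(s)|\le|d(\rho_1)-u(s)|\le|d(\rho_1)-d(s)|+|x(s)-x'(s)|$. The triangle inequality in $\ell^2$ completes the proof.
\qed

\begin{lemma}\label{lem-chain}
Let $f$ be a continuous path in a normed space, $J=[s,t]\in\calD_{j_0}$, $\calT\subset J$ and $p\ge1$. Then
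\[
V_p(f;\calT\cup\{s\})\le2\sum_{j\ge j_0}\Big(\sum_{I\in\calD_j,\ I\subset J,\ I\cap\calT\ne\emptyset}|f(I^-)|^p\Big)^{1/p}.
\]
\end{lemma}

\proof
Let $f_j$ be the step function on $J$ that equals $0$ on the left half, and $f(I^-)$ on the right half, of each $I\in\calD_j$ contained in $J$. Here the halves are taken open on the right, except at $t$. By continuity, $f=f(s)+\sum_{j\ge j_0}f_j$ on $J$. An increasing sequence of times enters and leaves each half at most once. Since $|\xi-\xi'|^p\le2^{p-1}(|\xi|^p+|\xi'|^p)$, the quantity $V_p(f_j;\calT\cup\{s\})$ is at most twice the $j$th summand.
\qed

Proposition \ref{prop-comp} follows by applying Lemma \ref{lem-1d} to each particle, bounding the contribution of $f$ by Lemma \ref{lem-chain}, and using Minkowski's inequality in $L^2(\pi)$.
\qed

For later use, Lemma \ref{lem-chain} also gives, for a family with $f(0)=0$,
\begin{equation}\label{besov}
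\|f\|_*\le\|V_2(f;[0,T])\|\le2\sum_{j\ge1}Q_j(f).
\end{equation}

\subsection{Proof of Proposition \ref{prop-bdry} (visits to the boundary)}

Let $I=[s,t]$ and $\Lambda=\log(1/\del)$, with $\del$ small. By (G1), $\|\osc_{I'}y\|_4\le C|I'|^{1/2}$ whenever $|I'|\le2\del^{1/2}$. As $\ell(I)\le1_{\{\min_Ix=0\}}\osc_Iy$, the second estimate follows from the first by the Cauchy--Schwarz inequality.

If $s\le\del^{1/2}$, use $x\ge\oo X_0-\osc_{[0,t]}y$ on $I$. The probability in question is at most
\[
\mu_0((0,2\del^{1/8}])+\PP(\osc_{[0,t]}y>\del^{1/8})\le C\Lambda^{-8}.
\]

If $s>\del^{1/2}$, let $N=\lfloor\sqrt\Lambda/2\rfloor$ and $h_k=\del e^{k\sqrt\Lambda}$, so that $h_N\le\del^{1/2}$. The intervals $I_k=[s-h_k,s-h_{k-1}]$, $k\in[N]$, do not overlap, and $h_k/2\le|I_k|\le h_k$. By \eqref{sk},
\[
\min_Ix\ge y(I_k)-\osc_{[s-h_{k-1},t]}y.
\]
By Chebyshev's inequality, outside an event of probability $CNe^{-\sqrt\Lambda}$ the last term is at most $h_k^{1/2}$ for all $k$. It remains to bound the probability that
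\begin{equation}\label{allk}
y(I_k)\le2h_k^{1/2}\qquad\text{for all }k\in[N].
\end{equation}
Let $M^2=\sig^2(\log\Lambda)/16$, and say that $k$ is good if $|z(I_k)|\le Mh_k^{1/2}$. Once $M\ge2\kap$, each $k$ fails to be good with probability at most $2e^{-M^2/(8\kap^2)}$. By Markov's inequality, fewer than $N/2$ indices are good with probability at most $4e^{-M^2/(8\kap^2)}\le4\Lambda^{-\nu}$.

For good $k$, \eqref{allk} requires $\oo W(I_k)\le(M+2)h_k^{1/2}$. The increments $\oo W(I_k)$ are independent of each other and of $z$. For small $\del$, each exceeds this level with probability at least
\[
\PP(\gamma>2M/\sig)\ge e^{-4M^2/\sig^2}=\Lambda^{-1/4}.
\]
Conditioning on $z$, we find that \eqref{allk} has probability at most $4\Lambda^{-\nu}+\exp(-N\Lambda^{-1/4}/2)\le C\Lambda^{-\nu}$.
\qed

\subsection{Proof of Proposition \ref{prop-pic} (convergence of the iteration)}

Let $L,L'$ be $h$-tame, $v=L-L'$ and $u=\Phi(L)-\Phi(L')$. Apply Proposition \ref{prop-comp} with $f=-\calA v$ and $e=0$. By Proposition \ref{prop-bdry}, $\PP(S_I)\le C(1+j)^{-8}$ for $I\in\calD_j$. Hence by \eqref{small},
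\[
\|1_{S_I}\calA v(I^-)\|\le C(1+j)^{-2}\|v(I^-)\|.
\]
In view of \eqref{triv}, there is $j_0$, depending on $L,L'$ only through $h$, such that
\begin{equation}\label{contr}
\|V_2(u;J)\|\le\|u(s)\|+K_0\|v(s)\|+\tfrac12\|V_2(v;J)\|,\qquad J=[s,t]\in\calD_{j_0}.
\end{equation}
These norms are finite, since the processes involved are monotone and square integrable.

Two fixed points are $h$-tame for some $h$, and for them $u=v$. Going through the intervals $J$ from left to right, \eqref{contr} gives $u=0$. For the iteration, the same left-to-right induction shows that $\sum_k\|V_2(L^{k+1}-L^k;J)\|<\iy$ for each $J$. Thus $L^k$ converges in $\|\cdot\|_*$ to an $h$-tame process $L$. By (G2), $\|\calA L^k-\calA L\|_*\to0$, and so $L=\Phi(L)$.
\qed

\section{Convergence of the particle system}\label{sec4}

In this section $\pi$ is the uniform measure on $[n]$, unless the limit is being discussed. We construct an approximate solution that rarely visits the boundary, and show by a deterministic argument that every true solution stays near it. No a priori estimate on the true solution is needed.

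\begin{definition}\label{def-good}
Let $A$ be an $n\times n$ matrix with zero diagonal, and let $w,v\in C([0,T],\R^n)$ with $w(0)\ge0$ and $v(0)=0$. Put $\tilde L=\Gamma(w+Av)$ and $\tilde X=w+Av+\tilde L$. The triple $(A,w,v)$ is $(K,m)$-good if
\begin{enumerate}
\item[(a)] $\|A_S\|_\op\le K\pi(S)^{1/4}$ for all $S\subset[n]$;
\item[(b)] $\|[w]_{1/3}\|\le K$;
\item[(c)] $Q_j(v)+Q_j(\tilde L)\le K2^{-j/6}$ for all $j\ge0$;
\item[(d)] $\pi(\min_I\tilde X\le|I|^{1/2})\le K(1+j)^{-8}$ for $I\in\calD_j$, $j\le m$;
\item[(e)] $\|v(t)-\tilde L(t)\|\le2^{-m}$ at the endpoints $t$ of the intervals of $\calD_m$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-stab}
There are $m_0$ and $C$, depending only on $K$ and $T$, with the following property. Let $(A,w,v)$ be $(K,m)$-good, $m\ge m_0$, and let $(X,L)$ solve the Skorohod problem for $(A,w)$ on $[0,\tau]$, $\tau\le T$. Then
\begin{equation}\label{close}
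\Big\|\sup_{[0,\tau]}\big(|X-\tilde X|+|L-\tilde L|\big)\Big\|\le2^{-m/8},
\end{equation}
and moreover $\|L(\tau)\|\le C$ and $\pi(X(\tau)=0)\le Cm^{-8}$.
\end{proposition}

\begin{proposition}\label{prop-appr}
Let $T<T_*$. There is $K$ such that for every $m$ one can construct random paths $v^n$, on an extended probability space, for which the following holds with probability tending to one. The triple $(A^n,X_0+W,v^n)$ is $(K,m)$-good, and the empirical law of $(\tilde X_i,\tilde L_i)$ is within L\'evy--Prohorov distance $2^{-m}$ of $\mu$.
\end{proposition}

\begin{proposition}\label{prop-coll}
There is an absolute constant $\kap_1>0$ such that the following holds a.s. If a solution of the Skorohod problem for $(A^n,X_0+W)$ on $[0,t]$, $t>0$, has zero set $S=\{i:X_i(t)=0\}$ with $\|A^n_S\|_\op\le\kap_1$, then $|S|\le2$.
\end{proposition}

\noi{\bf Proof of Theorem \ref{th2}.}
Take $K$ from Proposition \ref{prop-appr}, and let $m\ge m_0$ be so large that $K(Cm^{-8})^{1/4}\le\kap_1$. Work on the event of that proposition. For large $n$, (a) gives $\max|A^n_{ij}|<1$, and so $\tau_n>0$.

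Suppose $\tau_n\le T$. By Proposition \ref{prop-stab}, the monotone process $L^n$ is bounded on $[0,\tau_n)$. Hence the solution extends continuously to $[0,\tau_n]$. By the same proposition and (a), its zero set $S$ at $\tau_n$ has $\|A^n_S\|_\op\le\kap_1$. Proposition \ref{prop-coll} gives $|S|\le2$. The solution is therefore simple on $[0,\tau_n]$ and can be continued, a contradiction.

Thus $\tau_n>T$. By \eqref{close}, $\mu^n$ is within L\'evy--Prohorov distance $2^{-m/16}+2^{-m}$ of $\mu$. Since $m$ is arbitrary, $\mu^n\to\mu$ in probability. The particles are exchangeable, so the last assertion follows from \cite[Proposition 2.2]{szn}.
\qed

\subsection{Proof of Proposition \ref{prop-stab} (dimension-free stability)}

\begin{lemma}\label{lem-tri}
Assume {\rm(a)}. For any $S\subset[n]$ and any total order $\prec$ on $S$, the matrix $(A_{ij}1_{\{j\prec i\}})_{i,j\in S}$ has operator norm at most $8K\pi(S)^{1/4}$. Consequently, if $\ell$ is a continuous, coordinatewise nondecreasing path in $\R^n$ on $[s,t]$, supported in $S$ and with $\ell(s)=0$, then
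\[
\Big|\int_s^t\lan A\ell,d\ell\ran\Big|\le8K\pi(S)^{1/4}\|\ell(t)\|^2.
\]
\end{lemma}

\proof
Let $|S|\le2^q<2|S|$. For $r\in[q]$, divide $S$ into consecutive groups of $2^r$ elements, the last possibly incomplete. In each group, keep the entries whose column is among the first $2^{r-1}$ elements and whose row is among the rest. This gives a block diagonal matrix of norm at most $K(2^r/n)^{1/4}$. The sum of these matrices over $r$ is the triangular matrix, and $2^{1/4}/(1-2^{-1/4})<8$.

For the second claim, we may assume $\ell_i(t)>0$ for $i\in S$. Let $\theta_i$ be independent random times with distribution functions $\ell_i/\ell_i(t)$. For $i\ne j$, $\int\ell_j\,d\ell_i=\ell_i(t)\ell_j(t)\PP(\theta_j<\theta_i)$. So the integral is an average of the quadratic forms of triangular matrices as above, evaluated at $\ell(t)$.
\qed

Constants below depend only on $K$ and $T$. Let $u=L-\tilde L$ and $e=A(v-\tilde L)$, so that
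\[
X-\tilde X=u+Au-e.
\]
By (a) with $S=[n]$, $\|A\|_\op\le K$. By (e), $Q_j(v-\tilde L)\le2^{1+j/2-m}$ for $j\le m$. Using (c) for $j>m$, and \eqref{besov}, we get
\begin{equation}\label{err}
\|V_2(e;[0,T])\|\le C2^{-m/6}.
\end{equation}

The left side of \eqref{close} is continuous in $\tau$ and vanishes at $\tau=0$. It therefore suffices to assume \eqref{close} and deduce the other two assertions, along with the bound $Cm2^{-m/6}$ in place of $2^{-m/8}$. From now on all paths are stopped at $\tau$. This preserves \eqref{err} and, by monotonicity, the bound on $Q_j(\tilde L)$.

{\it Step 1: few particles visit the boundary.}
Let $S_I$ be the set of $i$ for which $X_i$ or $\tilde X_i$ vanishes somewhere in $I\cap[0,\tau]$. For $I\in\calD_j$, let $I'\supset I$ be dyadic of level $\lfloor(j\wedge m)/8\rfloor$, so that $|I'|\ge T2^{-m/8}$. If $i\in S_I$, then either $\min_{I'\cap[0,\tau]}\tilde X_i\le|I'|^{1/2}$ or $\sup|X_i-\tilde X_i|>|I'|^{1/2}$. By (d), \eqref{close} and Chebyshev's inequality,
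\[
\pi(S_I)\le C(1+j\wedge m)^{-8}+T^{-1}2^{-m/8}\le C(1+j\wedge m)^{-8}.
\]
In particular $\pi(X(\tau)=0)\le Cm^{-8}$. Also, $K\pi(S_I)^{1/4}\le C_1(1+j\wedge m)^{-2}$. Fix $j_0$ such that $C_1\sum_{j\ge j_0}(1+j)^{-2}\le1/32$, and take $m_0\ge j_0$.

{\it Step 2: regularity of $L$.}
Let $I=[s,t]\in\calD_j$, $j\ge j_0$. The path $\ell=L-L(s)$ on $I$ is supported in $S_I$, and $X\ge-\osc_Iw+\ell+A\ell$ on $I$. Integrating against $d\ell$ and using Lemma \ref{lem-tri},
\[
0\ge-\lan\osc_Iw,L(I)\ran+\tfrac12\|L(I)\|^2-\tfrac14\|L(I)\|^2.
\]
Thus $\|L(I)\|^2\le4|I|^{1/3}\lan[w]_{1/3},L(I)\ran$. With $j=j_0$, this and (b) give $\|L(\tau)\|\le C$. Summing over $I\in\calD_j$ then gives $Q_j(L)^2\le C2^{-j/3}$. With (c),
\begin{equation}\label{tail}
Q_j(u)\le C2^{-j/6},\qquad j\ge j_0.
\end{equation}

{\it Step 3: comparison.}
Apply Proposition \ref{prop-comp} to $y=w+AL$ and $y'=w+Av$, with $f=-Au$. Intervals lying after $\tau$ contribute nothing. For the others, $u(I^-)$ is supported in $S_I$, so by (a),
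\[
\|1_{S_I}Au(I^-)\|\le C_1(1+j)^{-2}\|u(I^-)\|,\qquad I\in\calD_j,\ j\le m.
\]
Use this and \eqref{triv} for $j\le m$, and use \eqref{tail} for $j>m$. Together with \eqref{err}, we obtain for $J=[s,t]\in\calD_{j_0}$,
\[
\|V_2(u;J)\|\le(1+K)\|u(s)\|+C2^{-m/6}+\tfrac12\|V_2(u;J)\|.
\]
The left side is finite, as $u$ has bounded variation. Induction over the $2^{j_0}$ intervals $J$ yields $\|V_2(u;[0,T])\|\le C2^{-m/6}$. This bounds $\|u\|_*$ and each $Q_j(u)$. By \eqref{besov} and \eqref{tail},
\[
\|Au\|_*\le2K\sum_{j\ge1}Q_j(u)\le Cm2^{-m/6}.
\]
Hence the left side of \eqref{close} is at most $Cm2^{-m/6}$, which is less than $2^{-m/8}$ for large $m$.
\qed

\subsection{Proof of Proposition \ref{prop-appr} (approximate solutions)}

We write $A$ for $A^n$.

\begin{lemma}\label{lem-rmt}
For some $K$, condition {\rm(a)} holds with probability tending to one. All moments of $\|A\|_\op$ are bounded in $n$.
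\end{lemma}

\proof
A $k\times k$ matrix with independent, centered, uniformly sub-Gaussian entries has norm greater than $C(\sqrt k+t)$ with probability at most $2e^{-t^2}$ \cite[Theorem 4.4.5]{ver}. This gives the moment bound. Take $t^2=3k\log(en/k)$. There are at most $(en/k)^k$ sets of size $k$, and $(en/k)^k\ge en$. So outside an event of probability $2n(en)^{-2}$,
\[
\|A_S\|_\op\le|a_n|\pi(S)+C\beta_n\sqrt{\pi(S)\log(e/\pi(S))}\qquad\text{for all nonempty }S.
\]
\qed

\begin{lemma}\label{lem-se}
Let $\omega_i$ be i.i.d.\ in a Polish space and independent of $A$. Let $F_0(\omega)\in\R^d$ and $F(\omega,z)\in\R^d$ be continuous, with $F$ Lipschitz in $z\in\R^d$ uniformly in $\omega$. Assume $F_0(\omega_1)$ and $F(\omega_1,0)$ have finite moments of all orders. Define
\[
\xi^0_i=F_0(\omega_i),\qquad z^k_i=\sum_jA_{ij}\xi^k_j,\qquad\xi^{k+1}_i=F(\omega_i,z^k_i).
\]
On $\Omega$, let $\oo\omega$ be a function of $(\oo X_0,\oo W,\upsilon)$ with the law of $\omega_1$, and define $\oo\xi^0=F_0(\oo\omega)$, $\oo z^k=\calA\oo\xi^k$, $\oo\xi^{k+1}=F(\oo\omega,\oo z^k)$. Then for each $k$, the empirical law of $(\omega_i,z^0_i,\ldots,z^k_i)$ converges in probability to the law of $(\oo\omega,\oo z^0,\ldots,\oo z^k)$. All moments of $z^k_1$ and $\xi^k_1$ are bounded in $n$.
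\end{lemma}

\proof
We use induction on $k$. By the previous step, or by the law of large numbers if $k=0$, the moments of $\xi^l_1$, $l\le k$, are bounded, and the empirical first and second moments of $(\xi^l_j)_{l\le k}$ converge to those of $(\oo\xi^l)_{l\le k}$.

Fix $p$. For a parameter $\theta=(\theta^l_i)_{i\le p,\,l\le k}$ and $j>p$, define $\xi^0_j[\theta]=\xi^0_j$ and
\[
\xi^{l+1}_j[\theta]=F\Big(\omega_j,\sum_{j'>p}A_{jj'}\xi^l_{j'}[\theta]+\sum_{i\le p}A_{ji}\theta^l_i\Big).
\]
These variables are independent of the first $p$ rows of $A$ and of $\omega_1,\ldots,\omega_p$. They equal the true iterates at $\theta^*=(\xi^l_i)_{i\le p,\,l\le k}$. In the unnormalized Euclidean norm, for $l\le k$,
\begin{equation}\label{lip}
|\xi^l[\theta]-\xi^l[\theta']|\le\Lambda|\theta-\theta'|,\qquad\Lambda=(C+C\|A'\|_\op)^{k+1},
\end{equation}
where $A'$ is $A$ with its first $p$ rows deleted. For $i\le p$,
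\[
z^l_i=\sum_{j>p}A_{ij}\xi^l_j[0]+R^l_i(\theta^*)+\sum_{j\le p}A_{ij}\xi^l_j,
\qquad R^l_i(\theta)=\sum_{j>p}A_{ij}(\xi^l_j[\theta]-\xi^l_j[0]).
\]
The last sum in $z^l_i$ tends to zero in every $L^q$. By independence, the first sum has $q$th moment at most $C\,\E\|\xi^l[0]\|^q$, which is bounded by \eqref{lip}. Also, $|R^l_i(\theta^*)|\le\|A\|_\op\Lambda|\theta^*|$. Thus $z^k_1$, and with it $\xi^{k+1}_1$, has bounded moments.

For fixed $\theta$, independence gives $\E|R^l_i(\theta)|^2\le C|\theta|^2/n$. The Lipschitz constant of $R^l_i$ is at most $\|A\|_\op\Lambda$, which is tight. So $R^l_i\to0$ uniformly on bounded sets, in probability. As $\theta^*$ is tight, $R^l_i(\theta^*)\to0$ in probability.

By \eqref{lip}, the empirical first and second moments of $(\xi^l_j[0])_{l\le k}$ have the same limits as those of $(\xi^l_j)_{l\le k}$. The moment bounds give $n^{-1/2}\max_j|\xi^l_j[0]|\to0$ in probability. Apply Lindeberg's theorem to the first sum, conditionally on everything but the first $p$ rows. It shows that $(\omega_i,z^0_i,\ldots,z^k_i)_{i\le p}$ converges in law to $p$ independent copies of $(\oo\omega,\oo z^0,\ldots,\oo z^k)$. By exchangeability, the empirical law converges.
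\qed

We now construct $v^n$, working first on $\Omega$. Let $\zeta$ and $L^k$ be as in \eqref{iter}. Let $\Pi_r$ denote linear interpolation between the endpoints of the intervals of $\calD_r$, and define
\[
L^{0,r}=L^0,\qquad z^{k,r}=\calA\Pi_rL^{k,r},\qquad L^{k+1,r}=\Gamma(\oo X_0+\oo W+z^{k,r}).
\]
Interpolation multiplies the $1/2$-H\"older constant of a path in $L^2$ by at most $3$. By (G1), (G2) and induction on $k$, the $1/2$-H\"older constant of $L^{k,r}$ in $L^2$ is bounded in $r$, and
\begin{equation}\label{rlim}
\|L^{k,r}-L^k\|_*\to0,\qquad\|[z^{k,r}-\calA L^k]_{1/3}\|_2\to0,\qquad\text{as }r\to\iy.
\end{equation}
Recall that $\calA L^k$ has the law of $\zeta$ for every $k$. Given $m$, use Proposition \ref{prop-pic} to fix $k\ge1$ with $\|L^{k+1}-L^k\|_*<2^{-m}$. We will then take $r\ge m$ large.

For the finite system, let $\zeta_i$ be independent copies of $\zeta$, independent of all else. With $w=X_0+W$, define
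\[
\ell^0_i=\Gamma(w_i+\zeta_i),\qquad z^l=A\Pi_r\ell^l,\qquad\ell^{l+1}=\Gamma(w+z^l).
\]
Set $v^n=\Pi_r\ell^k$, so that $\tilde L=\ell^{k+1}$. The values of these paths on the grid obey the recursion of Lemma \ref{lem-se}, with $\omega_i=(X_{0,i},W_i,\zeta_i)$ and $d=2^r$. Hence the empirical law of $(\omega_i,z^0_i,\ldots,z^k_i)$ converges to that of $(\oo\omega,z^{0,r},\ldots,z^{k,r})$. The empirical second moments of $[z^l]_{1/3}$ and of $\ell^k(t)-\ell^{k+1}(t)$, for $t$ on the grid, converge as well.

We check each requirement, with probability tending to one. Condition (a) is Lemma \ref{lem-rmt}, and (b) is the law of large numbers. For $r$ large, \eqref{rlim} gives (e) and the assertion on the empirical law. Condition (d) involves finitely many closed sets of paths, so for $r$ large it follows from \eqref{rare}, \eqref{rlim} and the portmanteau theorem, with $K$ equal to one plus the constant in \eqref{rare}.

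For (c), if $\ell=\Gamma(y)$ then $\ell(I)\le|I|^{1/3}[y]_{1/3}$, and so
\[
Q_j(\ell)^2\le\lan\max_{I\in\calD_j}\ell(I),\ell(T)\ran\le T^{2/3}2^{-j/3}\|[y]_{1/3}\|^2.
\]
The same bound holds for $\Pi_r\ell$, since $Q_j(\Pi_r\ell)=2^{-(j-r)^+/2}Q_{j\wedge r}(\ell)$. Apply it with $y=w+z^l$, $l=k-1,k$. By \eqref{rlim}, for $r$ large the limit of $\|[z^l]_{1/3}\|$ is less than $1+\|[\zeta]_{1/3}\|_2$. Thus (c) holds with $K$ independent of $m$, $k$ and $r$.
\qed

\subsection{Proof of Proposition \ref{prop-coll} (no triple visits)}

Condition on $A=A^n$, and fix $S$ with $|S|\ge3$ and $\|A_S\|_\op\le\kap_1\le1/2$. By Girsanov's theorem we may assume $b=0$. Let $e_1,e_2,e_3$ be distinct coordinate vectors of $\R^S$. The map $y\mapsto(A_S^\top(e_l+y))^-$ is a contraction, and its fixed point $y_l$ has Euclidean norm at most $2\kap_1$. The vector $v_l=e_l+y_l$ satisfies
\[
v_l\ge0,\qquad(\bI+A_S)^\top v_l=e_l+(A_S^\top v_l)^+\ge0.
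\]
Let $B_l=v_l\cdot W_S$. If $\kap_1$ is small, the covariance matrix $\Sigma$ of the BM $B=(B_1,B_2,B_3)$ is close enough to $\sig^2\bI$ that $\operatorname{tr}\Sigma\ge\frac52\|\Sigma\|_\op$.

Suppose a solution has zero set $S$ at time $t$. Choose a rational $q<t$ such that the other coordinates are positive on $[q,t]$. For $r\in[q,t]$,
\[
0\ge v_l\cdot(X_S(t)-X_S(r))\ge B_l(t)-B_l(r).
\]
So the process $\xi_l(s)=B_l(s)-\min_{[q,s]}B_l$, $l=1,2,3$, is at the origin at time $t$.

This process depends only on $W$. Apply It\^o's formula to $|\xi|^{-1/2}$. The boundary terms vanish, and the condition on $\Sigma$ makes the drift nonpositive. Hence $|\xi|^{-1/2}$ is a nonnegative local supermartingale while $\xi\ne0$, and $\xi$ does not reach the origin from another point. Almost surely $\xi(q')\ne0$ for all rational $q'>q$, so $\xi$ never vanishes after time $q$. There are countably many pairs $(S,q)$, and the result follows.
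\qed

\section{The phase transition}\label{sec5}

The subcritical part of Theorem \ref{th3} rests on an oscillation inequality that holds up to the critical curve. We will use the fact that, for $q=1,2$, $\E[((m+s\gamma)^+)^q]$ is nondecreasing in $m$ and strictly increasing in $s\ge0$.

\begin{proposition}\label{prop-osc}
Let $\beta<\beta_c(a)$. There is $C=C(a,\beta)$ such that every solution of \eqref{DNR} satisfies $\|\oo L(I)\|_2\le C\|\osc_I\oo W\|_2$ for all intervals $I$.
\end{proposition}

\noi{\bf Proof of Theorem \ref{th3}.}
Proposition \ref{prop-osc} shows that every solution is regular, and rules out \eqref{blow}. This proves (i).

For (ii), suppose there are solutions on $[0,t]$ for arbitrarily large $t$. Let $v=\|\oo L(t)\|_2$ and $u=\la(t)/v\in[0,1]$. Since $\oo X(t)\ge0$ and $a,b\le0$, the variable $\oo L(t)$ stochastically dominates
\[
\big(a^-\la(t)+(\sig^2t+\beta^2v^2)^{1/2}\gamma-\oo X_0\big)^+,
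\]
with $\gamma$ independent of $\oo X_0$. In particular $v\to\iy$ as $t\to\iy$. Take first and second moments, drop $\sig^2t$, and divide by $v$. Along a subsequence on which $u$ converges, Fatou's lemma gives in the limit
\[
u\ge\E(a^-u+\beta\gamma)^+,\qquad1\ge\|(a^-u+\beta\gamma)^+\|_2.
\]
With $x=a^-u/\beta$, these imply $x\ge a^-\psi_1(x)$ and $\beta^2\psi_2(x)\le1$. The first inequality forces $a>-1$ and $x\ge x_a$. The second then gives $\beta\le\beta_c(a)$, a contradiction.
\qed

\subsection{Proof of Proposition \ref{prop-osc} (oscillation inequality)}

Call $(L,G)$ a {\it subsolution with error $\eps$}, for a random variable $\eps\ge0$, if the following hold. The process $L$ is continuous, nondecreasing and square integrable, $G$ is continuous and Gaussian, and both start at $0$. For each $I=[s,t]$, $G(I)$ has mean $a^-\E L(I)$ and variance $\beta^2\E L(I)^2$, and
\begin{equation}\label{sub}
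L(I)\le\eps+\max_{r\in I}(G(r)-G(s)).
\end{equation}
By \eqref{sk}, the increments of $(\oo L,a^-\la-\beta Z)$ on an interval form a subsolution whose error is the oscillation of $\oo W$ on that interval. Subsolutions may be multiplied by positive constants, and reparametrized as in (G3).

{\it Step 1: removing the error.}
If the proposition fails, there are subsolutions $(L_k,G_k)$ on $[0,1]$ with $\|L_k(t)\|_2^2=t$ and errors $\eps_k\to0$ in $L^2$. As in (G3), the $G_k$ are tight and $\osc_{[0,1]}G_k$ is bounded in $L^4$. By \eqref{sub}, the $L_k$ are tight and the $L_k(1)^2$ are uniformly integrable. A weak limit $(L,G)$ is a subsolution with error zero, $\|L(1)\|_2=1$, and $\|L(I)\|_2\le|I|^{1/2}$. We show that no such pair exists.

{\it Step 2: gaining regularity.}
We claim that for every $H\in[1/2,1)$, some reparametrization satisfies $\|L(I)\|_2\le C|I|^H$. It is enough to show that if this holds for $H$, it holds for each $H_1\in(H,(1+H)/2)$. Choose $H'<H$ with $H_1<(1+H')/2$. By \eqref{sub} and (G1),
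\[
Q_j(L)^2\le\E\big[L(1)\max_{I\in\calD_j}L(I)\big]\le2^{-jH'}\|[G]_{H'}\|_2\le C2^{-jH'}.
\]
With $p=1/H_1\in(1,2)$, H\"older's inequality gives
\[
\Big(\sum_{I\in\calD_j}\|L(I)\|_2^p\Big)^{1/p}\le2^{j(H_1-1/2)}Q_j(L)\le C2^{j(H_1-(1+H')/2)}.
\]
This is summable in $j$. By Lemma \ref{lem-chain}, $L$ has finite $p$-variation as a path in $L^2(\PP)$. The $p$th power $\phi(t)$ of its $p$-variation on $[0,t]$ is continuous \cite[Proposition 5.8]{fri-vic}, and $\|L(I)\|_2^p\le\phi(I)$. Taking $\phi/\phi(1)$ as the time parameter proves the claim.

{\it Step 3: contraction.}
Let $u=\beta_c(a)\psi_1(x_a)\in(0,1]$, and consider the norm $N(\xi)=\max(\|\xi\|_1/u,\|\xi\|_2)$, which is equivalent to $\|\xi\|_2$. Put $\theta=N((a^-u+\beta\gamma)^+)$. Since $a^-u=\beta_c(a)x_a$, both terms of the maximum would equal $1$ at $\beta=\beta_c(a)$. Hence $\theta<1$. The mean of $G(I)$ is at most $a^-uN(L(I))$ and its standard deviation is at most $\beta N(L(I))$. Therefore
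\[
N(G(I)^+)\le\theta N(L(I)).
\]
Fix $H\in[1/2,1)$ and the parametrization from Step 2, and let $M=\sup_IN(L(I))/|I|^H\in(0,\iy)$. Split an interval $I$ into $m$ equal parts $I_k$. By \eqref{sub},
\[
L(I)\le\sum_kG(I_k)^++\max_k\osc_{I_k}G.
\]
By (G1), the last term has $L^4$ norm at most $Cm^{1/4}M(|I|/m)^H$, with $C$ independent of $H$ and $m$. Applying $N$ and taking the supremum over $I$,
\[
1\le\theta m^{1-H}+Cm^{1/4-H}.
\]
Letting $H\uparrow1$ and then $m\to\iy$ gives $\theta\ge1$, a contradiction.
\qed

\subsection{Proof of Theorem \ref{th4} (failure of the completely-$\calS$ condition)}

That $\tau_n\to\iy$ follows from Theorems \ref{th2} and \ref{th3}. Let $R=\bI+A^n$. We will find, with probability tending to one, a nonempty $J$ and a vector $y_J>0$ with $R_Jy_J\le0$. Then no $x\ge0$ has $R_J^\top x>0$, so $R^\top$ is not completely-$\calS$. This suffices, because $R^\top$ has the law of $R$. The idea is to discard the indices with the largest column sums, which makes the remaining submatrix supercritical.

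{\it Step 1: parameters.}
For $x,\vartheta>0$, let $p=\PP(\gamma<\vartheta)$, let $\varphi$ be the normal density at $\vartheta$, and put
\[
\rho=(p\psi_2(x))^{1/2},\qquad\Delta=(a^-p+\beta\varphi)\psi_1(x)/\rho.
\]
We choose $x,\vartheta$ such that
\begin{equation}\label{par}
\beta\rho>1,\qquad2\eta:=\Delta-\beta x>0.
\end{equation}
First let $\beta=\beta_c(a)$ and $x=x_a+c\varphi$. As $\vartheta\to\iy$, $1-p=o(\varphi)$. Since $\psi_2'=2\psi_1>0$, the first inequality holds for any $c>0$ once $\vartheta$ is large. Since $a^-\psi_1(x_a)=x_a$,
\[
\rho(\Delta-\beta x)=\beta\psi_1(x_a)\varphi+O(c\varphi)+o(\varphi).
\]
This is positive for small $c$ and large $\vartheta$. Fix such $c,\vartheta$. By continuity, \eqref{par} holds for $\beta$ in some interval $(\beta_1(a),\beta_c(a))$.

{\it Step 2: an approximate vector.}
Let $\tilde G$ be a standard Gaussian $n\times n$ matrix and $s$ an independent standard Gaussian vector. Then $\tilde G-n^{-1}\one\one^\top\tilde G+n^{-1/2}\one s^\top$ is again standard Gaussian, and we take its off-diagonal entries as the $g_{ij}$. Let $B$ be $n^{-1/2}\tilde G$ with the diagonal set to zero. Up to a matrix whose operator norm tends to zero in probability, $A^n$ acts as
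\begin{equation}\label{dec}
y\mapsto\beta By+\big(a\lan y,\one\ran+\beta\lan y,s\ran-\beta\lan By,\one\ran\big)\one.
\end{equation}
Apply Lemma \ref{lem-se} to $B$, for which $\calA=U$. Take $\omega_i=(s_i,\chi_i)$ with $\chi_i=1_{\{s_i<\vartheta\}}$, and
\[
F_0(\omega)=\chi/\sqrt p,\qquad F(\omega,z)=\chi(x-z)^+/\rho.
\]
Then $\|\oo\xi^k\|_2=1$, and each $\oo z^k$ is standard normal and independent of $\oo\omega$. For a Lipschitz $f$ and jointly Gaussian standard normals $\gamma,\gamma'$, the Hermite expansion gives $\|f(\gamma)-f(\gamma')\|_2\le\|f'(\gamma)\|_2\|\gamma-\gamma'\|_2$. Hence
\[
\|\oo z^{k+1}-\oo z^k\|_2^2=\|\oo\xi^{k+1}-\oo\xi^k\|_2^2\le\frac{\PP(\gamma<x)}{\psi_2(x)}\|\oo z^k-\oo z^{k-1}\|_2^2.
\]
The ratio is less than one, since $\psi_2(x)=\PP(\gamma<x)+x\psi_1(x)$.

Let $y=\xi^k\ge0$, $k\ge1$. The term in parentheses in \eqref{dec} converges in probability to $-\Delta$. Thus $A^ny=\beta z^{k-1}-\Delta\one+e$, where $\|e\|$ is as small as we wish, with probability tending to one, if $k$ is large. On the support of $y$ we have $z^{k-1}_i=x-\rho y_i$. So by \eqref{par},
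\begin{equation}\label{almost}
(Ry)_i\le-2\eta+e_i\qquad\text{whenever }y_i>0.
\end{equation}
Moreover, with probability tending to one, $\|y\|_{L^8(\pi)}\le C$ and $\pi(y>0)\ge1/C$, with $C$ independent of $k$. Condition (a) holds by Lemma \ref{lem-rmt}.

{\it Step 3: removing the errors.}
Let $S_0=\{i:|e_i|>\eta\}$. Given $\eps>0$, choose $k$ so that $\pi(S_0)\le\eps$ with probability tending to one. Start from $S=S_0$, and keep adding to $S$ one index $i\notin S$ with $|(A^n1_Sy)_i|>\eta$, as long as there is one. If $S_0$ is empty, nothing is added. Otherwise, suppose $S$ reaches size $2|S_0|$. Order it by time of entry, with $S_0$ first. By Lemma \ref{lem-tri} and H\"older's inequality,
\[
\tfrac12\eta^2\pi(S)\le64K^2\pi(S)^{1/2}\|1_Sy\|^2\le C\pi(S)^{5/4}.
\]
This is impossible for small $\eps$. So the procedure stops with $\pi(S)\le2\eps$, and $J=\{y>0\}\setminus S$ is nonempty. For $i\in J$, \eqref{almost} gives
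\[
(R_Jy_J)_i=(Ry)_i-(A^n1_Sy)_i\le-2\eta+\eta+\eta=0.
\]
\qed

\end{document}
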